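\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\bnu}{{\boldsymbol\nu}}

\begin{document}

\title{Locally Coupled Fermi Gases:\\
A Short Proof of the Convergence of the Dyson Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"ohlich, Merkli and Ueltschi showed that the Dyson series of two
reservoirs of free fermions with a weak local coupling converges
uniformly in time, in dimension $d\geq3$. We give a short proof of their
estimate, with the same norms and a smaller constant. The existence of
the M\o ller endomorphisms follows.

The proof uses neither contraction schemes nor trees. The partial sums
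of the series, with norms taken under the integrals, are
{\it submultiplicative} in the observable. It is therefore enough to
show that they never exceed $2$ for a single, suitably normalized
creation or annihilation operator. This is done by an induction that
requires only one commutator.
\end{abstract}

\section{Introduction}

\subsection{The problem and earlier work}

Two Fermi gases, prepared at different temperatures and chemical
potentials and then joined by a small contact, are expected to settle
into a stationary state that carries currents. Let $\alpha^0_t$ and
$\alpha_t$ be the dynamics without and with the contact, and let
$\omega^0$ be the initial state, which is invariant under $\alpha_t^0$.
The stationary state is $\omega^0\circ\sigma_+$, provided that the
{\it M\o ller endomorphism}
$\sigma_+=\lim_{t\to\infty}\alpha^0_{-t}\alpha_t$ exists; see [Rob] for
this approach to large-time behaviour. One is thus led to bound the Dyson
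series of $\alpha^0_{-t}\alpha_t$ uniformly in $t$. Its $m$-th term is an
integral of an $m$-fold commutator. When the commutators are written out,
the number of terms grows like $m!$, and this has to be compensated by
the ordering of the times.

Botvich and Malyshev [BM] overcame this difficulty for lattice fermions.
For reservoirs in $\R^d$, with many-body couplings of unbounded degree,
the main theorem of Fr\"ohlich, Merkli and Ueltschi [FMU, Theorem 4.1]
gives an explicit bound on every term. Their proof expands the multiple
commutator in contraction schemes, assigns a tree to each scheme,
symmetrizes the time integrals, and counts trees with prescribed degrees.
Maassen and Botvich [MB], following [BGM], evaluate the sum over trees
exactly. They group the integrals according to the isomorphism class of
the tree and arrive at a fixed point equation of Galton-Watson type.
Jak\v si\'c, Ogata and Pillet [JOP] apply that result to fermionic open
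systems, after expanding the commutators; see also [CMP]. All these
proofs first bound the Dyson series by a sum over diagrams and then
study that sum.

Here we prove the theorem of [FMU] without either step. Let $p_n(B)$ be
the sum of the terms of order at most $n$ in the series for an observable
$B$, with the norm taken under the integrals. Then
\[
p_n(BC)\leq p_n(B)\,p_n(C),\qquad
p_{n+1}(B)=\|B\|+\int_0^\infty p_n\bigl([W,\alpha^0_t(B)]\bigr)\,dt,
\]
where $W$ is the coupling. If $B$ is a creation or annihilation operator,
then $[W,\alpha^0_t(B)]$ is a sum of products of such operators, with
coefficients that are integrable in $t$. Hence a bound on $p_n$ for these
operators reproduces itself at order $n+1$ when $W$ is small.

To our knowledge, this use of the Dyson series as an algebra norm is new.
Its ingredients are not. Submultiplicativity comes from the Leibniz rule
and the shuffle product of iterated integrals [Ree], and the induction is
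a case of Cauchy's method of majorants. The scalar inequality that closes
the induction corresponds to the fixed point equation of [MB], which is
the work closest to ours. The expansion in Hermite functions, needed to
make contact with the norms of [FMU], is taken from that paper and is
proved again below.

\subsection{Plan of the paper}

Section 2 recalls the model and the norms. In Section 3 we state the
estimate, deduce the existence of the M\o ller endomorphisms, and prove
the estimate. Two closing remarks, which are not used in the proof,
concern space translations and a sharper form of the bound.

\section{Free fermions with a local coupling}

Let $d\geq3$. An index $\nu\in\{1,\dots,k\}\times\{I,II\}$ specifies the
spin and the reservoir of a particle. The field algebra $\F$ is the
$C^*$-algebra generated by operators $a(f,\nu)$, antilinear in
$f\in L^2(\R^d)$, with
\[
\{a(f,\nu),a^*(g,\nu')\}=\delta_{\nu\nu'}\,(f,g),\qquad
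\{a(f,\nu),a(g,\nu')\}=0 .
\]
In particular, operators of different reservoirs anticommute, as they do
in [FMU, Section 4]. We write $a^\#$ for $a$ or $a^*$. One has
$\|a^\#(f,\nu)\|=\|f\|_2$; see [BR, Section 5.2]. The free dynamics is
the strongly continuous group of $*$-automorphisms given by
$\alpha^0_t(a^\#(f,\nu))=a^\#(e^{-it\Delta}f,\nu)$.

The coupling has the form
\begin{equation}\label{W}
W=\sum_{N\geq1}\sum_{\bnu}\int_{\R^{2dN}}dx\;w_{N,\bnu}(x)
\prod_{l=1}^{N}a^*(x_l,\nu_l)\prod_{l=N+1}^{2N}a(x_l,\nu_l),
\end{equation}
where $\bnu=(\nu_1,\dots,\nu_{2N})$. Each integral is defined as a
quadratic form on the finite-particle vectors of Fock space, and as such
it depends continuously on $w_{N,\bnu}\in L^2$. Following [FMU], we set
\begin{align}
\|W\|'&=\sum_{N\geq1}N\,2^{(d+2)N}\sum_{\bnu}\|w_{N,\bnu}\|'_{2dN},
\label{norm1}\\
\|w\|'_M&=2^{-3M/2}\Bigl(w,\prod_{i=1}^M
\bigl(-\partial_i^2+x_i^2+1\bigr)^3\,w\Bigr)^{1/2},
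\qquad w\in L^2(\R^M).\label{norm2}
\end{align}
The same notation is used for observables $A$ of the form \eqref{W}.
If $\|W\|'<\infty$, then $W\in\F$, by Lemma \ref{lem} (ii) below.

Put $W(t)=\alpha^0_{-t}(W)$ and $\delta_t=[W(t),\,\cdot\,]$. For
selfadjoint $W$, the coupled dynamics $\alpha_t$ is determined by the
$*$-automorphisms $\gamma_t=\alpha^0_{-t}\alpha_t$, which solve
$\dot\gamma_t=i\delta_t\gamma_t$, $\gamma_0={\rm id}$. For $t\geq0$ and
$B\in\F$, iteration gives the Dyson series
\begin{equation}\label{dyson}
\gamma_t(B)=\sum_{m\geq0}i^mD_m(t)B,\qquad
D_m(t)B=\int\limits_{0<t_1<\dots<t_m<t}
\delta_{t_m}\cdots\delta_{t_1}B\;dt_1\cdots dt_m,
\end{equation}
with $D_0(t)B=B$.

\section{Convergence of the Dyson series for all times}

For $B\in\F$, let $S_0(B)=\|B\|$ and
\begin{equation}\label{S}
S_m(B)=\int\limits_{0<t_1<\dots<t_m<\infty}
\|\delta_{t_m}\cdots\delta_{t_1}B\|\;dt_1\cdots dt_m\;\in[0,\infty].
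\end{equation}
The integrand is continuous and non-negative, so the order of integration
is immaterial. We use the convention $0\cdot\infty=0$, and we set
\[
K=\frac{2\pi d}{d-2}.
\]

\begin{theorem}\label{thm}
Let $d\geq3$, and let $\|W\|'$ and $\|A\|'$ be finite.
\begin{itemize}
\item[(i)] If $K\|W\|'\leq1$, then $\sum_{m\geq0}S_m(A)\leq\|A\|'$, and
$\sum_{m\geq0}S_m(B)<\infty$ for all $B$ in a dense subalgebra of $\F$.
\item[(ii)] Without any smallness assumption, we have, for all $m\geq1$,
\begin{align*}
\int_0^\infty\|[W(t),D_{m-1}(t)A]\|\,dt\;\leq\;S_m(A)
&\leq\bigl(K\|W\|'\bigr)^m\|A\|'\\
&\leq\frac1m\Bigl(\frac{8\pi d}{d-2}\Bigr)^m\|A\|'\,(\|W\|')^m .
\end{align*}
\end{itemize}
\end{theorem}

The inequality between the first and the last expression in (ii) is
Theorem 4.1 of [FMU]. Reversing time amounts to replacing $\Delta$ by
$-\Delta$, which affects nothing in the proof, so the theorem also holds
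for negative times. We first draw the consequence for scattering, which
contains Corollary 4.2 of [FMU].

\begin{corollary}\label{cor}
If $W=W^*$ and $K\|W\|'\leq1$, then the norm limits
\[
\sigma_\pm(B)=\lim_{t\to\pm\infty}\alpha^0_{-t}\alpha_t(B)
\]
exist for all $B\in\F$ and define $*$-automorphisms of $\F$.
\end{corollary}

\begin{proof}
We treat $t\to+\infty$. Let $B$ belong to the dense subalgebra of
Theorem \ref{thm} (i). By \eqref{dyson} and the equation for $\gamma_t$,
\begin{equation}\label{cook}
\int_0^\infty\Bigl\|\frac{d}{dt}\gamma_t(B)\Bigr\|\,dt
\leq\sum_{m\geq1}S_m(B),\qquad
\int_0^\infty\Bigl\|\frac{d}{dt}\gamma_t^{-1}(B)\Bigr\|\,dt=S_1(B),
\end{equation}
where we used $\frac{d}{dt}\gamma_t^{-1}=-i\gamma_t^{-1}\delta_t$.
Hence $\gamma_t(B)$ and $\gamma_t^{-1}(B)$ converge. Since $\gamma_t$ and
$\gamma_t^{-1}$ are isometric, they converge on all of $\F$, and the two
limits are $*$-homomorphisms inverse to each other.
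\end{proof}

We now turn to the theorem. Call an operator of the form
\[
\alpha^0_s\bigl(a^\#(f,\nu)\bigr),\qquad s\in\R,\quad
\|f\|_2\leq1,\quad\|f\|_1\leq(2\pi)^{d/2},
\]
a {\it field}. Fields have norm at most $1$, the free dynamics maps
fields to fields, and the polynomials in the fields form a dense
subalgebra of $\F$. The following lemma contains all that we need to know
about the Laplacian and about the norm $\|\cdot\|'$.

\begin{lemma}\label{lem}\hfill
\begin{itemize}
\item[(i)] If $\chi$ and $\psi$ are fields, then
$\{\chi,\alpha^0_t(\psi)\}$ is a scalar, and
\[
\int_\R|\{\chi,\alpha^0_t(\psi)\}|\,dt\leq K.
\]
\item[(ii)] If $\|W\|'<\infty$, there are numbers $c_j$ and fields
$\chi_{j,l}$ such that
\[
W=\sum_jc_j\,\chi_{j,1}\cdots\chi_{j,2N_j},\qquad
\sum_j|c_j|\,N_j4^{N_j}\leq\|W\|' .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The anticommutator is either zero or a scalar of modulus
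$|(f,e^{i(s-t)\Delta}g)|$, where $s$ is fixed and $f,g$ are the functions
defining $\chi,\psi$. The kernel of $e^{it\Delta}$ has modulus
$(4\pi|t|)^{-d/2}$. Therefore
\begin{equation}\label{disp}
|(f,e^{it\Delta}g)|\leq\min\bigl\{1,(\pi/|t|)^{d/2}\bigr\},
\end{equation}
and the integral of the right side over $\R$ is $K$.

(ii) The Hermite functions $\phi_q$, $q\geq0$, form a real orthonormal
basis of $L^2(\R)$, with $(-\partial^2+x^2+1)\phi_q=2(q+1)\phi_q$. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{L1}
\|\phi_q\|_1^2\leq\int\frac{dx}{1+x^2}\int(1+x^2)\,\phi_q(x)^2\,dx
\leq2\pi(q+1).
\end{equation}
Put $u_q=\phi_q/\sqrt{q+1}$. Then $a^\#(f,\nu)$ is a field whenever $f$
is a tensor product of $d$ functions $u_q$. Expand a kernel
$w=w_{N,\bnu}$ as $w=\sum_qc_q\,u_{q_1}\otimes\dots\otimes u_{q_M}$, with
$M=2dN$. By \eqref{norm2},
$(\|w\|_M')^2=\sum_q|c_q|^2\prod_i(q_i+1)^2$. Using Cauchy-Schwarz again,
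\begin{equation}\label{CS}
\sum_q|c_q|\leq(\pi^2/6)^{M/2}\,\|w\|'_M\leq2^{dN}\|w\|'_M .
\end{equation}
Each term of the expansion contributes to \eqref{W} the number $c_q$
times a product of $2N$ fields. Multiply \eqref{CS} by $N4^N$ and sum
over $N$ and $\bnu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $p_n=S_0+\dots+S_n$. For norm convergent series, the triangle
inequality gives
\begin{equation}\label{sum}
p_n\Bigl(\sum_jc_jB_j\Bigr)\leq\sum_j|c_j|\,p_n(B_j).
\end{equation}

{\it Products.} For a set $T=\{t_1<\dots<t_m\}$, write
$\delta_T=\delta_{t_m}\cdots\delta_{t_1}$, and let
$\delta_\emptyset={\rm id}$. Each $\delta_t$ is a derivation, so
\[
\|\delta_T(BC)\|\leq\sum_{U\subset T}\|\delta_UB\|\,
\|\delta_{T\setminus U}C\|.
\]
Integrating over $T$ and summing over its subsets $U$ with $l$ elements
is the same as integrating over $l$ ordered times and $m-l$ ordered times
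independently. Indeed, up to a null set, the latter domain splits into
one piece for each way of interlacing the two sequences, and a permutation
of coordinates maps each piece onto $\{0<t_1<\dots<t_m\}$. Thus
\begin{equation}\label{prod}
S_m(BC)\leq\sum_{l=0}^mS_l(B)\,S_{m-l}(C),
\qquad\text{whence}\quad p_n(BC)\leq p_n(B)\,p_n(C).
\end{equation}

{\it Recursion.} The map $\alpha^0_t$ is isometric and
$\alpha^0_t\delta_{t+s}=\delta_s\alpha^0_t$. Hence
\[
\|\delta_{t+s_m}\cdots\delta_{t+s_1}\delta_tB\|
=\|\delta_{s_m}\cdots\delta_{s_1}[W,\alpha^0_t(B)]\|.
\]
Integrating over $t>0$ and $0<s_1<\dots<s_m$, we obtain
$S_{m+1}(B)=\int_0^\infty S_m([W,\alpha^0_t(B)])\,dt$, and so
\begin{equation}\label{rec}
p_{n+1}(B)=\|B\|+\int_0^\infty p_n\bigl([W,\alpha^0_t(B)]\bigr)\,dt .
\end{equation}

{\it Induction.} Assume that $K\|W\|'\leq1$. We claim that
\begin{equation}\label{claim}
p_n(\psi)\leq2\qquad\text{for every field $\psi$ and every $n\geq0$.}
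\end{equation}
This is clear for $n=0$. Suppose that it holds for some $n$. Write $W$ as
in Lemma \ref{lem} (ii), and move $\alpha^0_t(\psi)$ through each
monomial. Since the monomials have even degree,
\begin{equation}\label{comm}
[W,\alpha^0_t(\psi)]=\sum_jc_j\sum_{l=1}^{2N_j}(-1)^l\,
\{\chi_{j,l},\alpha^0_t(\psi)\}\prod_{l'\neq l}\chi_{j,l'} .
\end{equation}
By \eqref{prod} and the induction hypothesis, the value of $p_n$ on the
last product is at most $2^{2N_j-1}$. Now \eqref{rec}, \eqref{sum} and
Lemma \ref{lem} give
\[
p_{n+1}(\psi)\;\leq\;1+K\sum_j|c_j|\,2N_j\,2^{2N_j-1}
\;\leq\;1+K\|W\|'\;\leq\;2,
\]
which proves \eqref{claim}.

By \eqref{prod} and \eqref{claim}, $p_n\leq2^L$ on any product of $L$
fields. So $\sup_np_n$ is finite on polynomials in the fields. Applying
Lemma \ref{lem} (ii) to $A$ and using \eqref{sum}, we also get
$p_n(A)\leq\|A\|'$ for all $n$. This proves (i).

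In (ii), the first inequality is the triangle inequality, and the last
one is $m\leq4^m$. Both sides of the middle inequality are homogeneous of
degree $m$ in $W$. We may therefore assume that $K\|W\|'=1$, the case
$W=0$ being trivial, and then it follows from (i).
\end{proof}

We conclude with two remarks.

\medskip
{\bf Space translations.} In [FMU] the estimate is also stated for a
translation invariant quantity $\|\cdot\|''$. It is obtained by replacing
$x_i^2$ by $(x_i-y_i)^2$ in \eqref{norm2} and taking the infimum over
$y\in\R^M$, separately for each kernel. Translating $u_q$ changes neither
its $L^1$ norm nor its $L^2$ norm, and since $\pi^2/6<2$, an approximate
minimizer $y$ suffices in \eqref{CS}. Hence Lemma \ref{lem}, Theorem
\ref{thm} and Corollary \ref{cor} hold with $\|\cdot\|''$ in place of
$\|\cdot\|'$.

Let $\tau_x$ denote the space translations on $\F$. Under the hypotheses
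of Corollary \ref{cor}, the convergence
$\gamma_t(\tau_xB)\to\sigma_\pm(\tau_xB)$ is uniform in $x$; this is
property (A7) of [FMU]. The operators $B$ for which it is uniform form a
closed subalgebra, so it suffices to consider a field $\psi$. For
$t\geq0$, \eqref{cook} gives
\[
\|\gamma_t(\tau_x\psi)-\tau_x\psi\|
=\|\tau_x\psi-\gamma_t^{-1}(\tau_x\psi)\|\leq S_1(\tau_x\psi).
\]
Translates of an $L^2$ function tend weakly to zero. By \eqref{comm},
\eqref{disp} and dominated convergence, $S_1(\tau_x\psi)\to0$ as
$|x|\to\infty$. This takes care of large $|x|$. The set
$\{\tau_x\psi:|x|\leq R\}$ is compact, and on it the isometries
$\gamma_t$ converge uniformly. Negative times are treated in the same way.

\medskip
{\bf The factor $1/m$.} Our constant $K$ is a quarter of that in [FMU]
only because \eqref{L1} uses the exact value $\pi$ of
$\int(1+x^2)^{-1}dx$. We spent this gain to obtain the factor $1/m$ in
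Theorem \ref{thm} (ii), but the method also yields that factor with no
loss in $K$. Let $W\neq0$, and define
\[
g(x)=K\sum_j|c_j|\,2N_j\,x^{2N_j-1},\qquad
F(x)=\sum_j|\tilde c_j|\,x^{2\tilde N_j},
\]
where $\tilde c_j,\tilde N_j$ belong to the expansion of $A$. Then
$g(2)\leq K\|W\|'$ and $F'(2)\leq\|A\|'$. If the orders are kept separate,
the proof above shows that the formal series
$X(z)=\sum_mz^m\sup_\psi S_m(\psi)$, the supremum being over all fields,
satisfies $X\leq1+zg(X)$ coefficientwise. By induction on the order,
$X\leq1+u$, where $u(z)$ is the formal solution of $u=zg(1+u)$. At $z=1$,
this is the fixed point equation found in [MB] for fermions. Lagrange's
inversion formula [St, Section 5.4] states that
$[z^m]H(u)=\frac1m[v^{m-1}]H'(v)\varphi(v)^m$ if $u=z\varphi(u)$ and
$\varphi(0)\neq0$, where $[z^m]$ extracts the coefficient of $z^m$. Since
all coefficients are non-negative, we obtain
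\begin{align*}
S_m(A)\leq[z^m]F(1+u)&=\frac1m\,[v^{m-1}]\,F'(1+v)\,g(1+v)^m\\
&\leq\frac1m\,F'(2)\,g(2)^m\leq\frac1m\bigl(K\|W\|'\bigr)^m\|A\|' .
\end{align*}

\begin{thebibliography}{BGM}

\bibitem[BGM]{BGM} D.~Botvich, M.~Gu\c t\u a, H.~Maassen,
{\it Stability of Bose dynamical systems and branching theory},
preprint mp\_arc 99-130 (1999).

\bibitem[BM]{BM} D.~D.~Botvich, V.~A.~Malyshev,
{\it Unitary equivalence of temperature dynamics for ideal and locally
perturbed Fermi-gas}, Commun. Math. Phys. {\bf 91} (1983), 301--312.

\bibitem[BR]{BR} O.~Bratteli, D.~W.~Robinson,
{\it Operator Algebras and Quantum Statistical Mechanics 2},
2nd ed., Springer, 1997.

\bibitem[CMP]{CMP} H.~D.~Cornean, V.~Moldoveanu, C.-A.~Pillet,
{\it On the steady state correlation functions of open interacting
systems}, Commun. Math. Phys. {\bf 331} (2014), 261--295;
arXiv:1305.4410.

\bibitem[FMU]{FMU} J.~Fr\"ohlich, M.~Merkli, D.~Ueltschi,
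{\it Dissipative transport: thermal contacts and tunnelling junctions},
Ann. Henri Poincar\'e {\bf 4} (2003), 897--945.

\bibitem[JOP]{JOP} V.~Jak\v si\'c, Y.~Ogata, C.-A.~Pillet,
{\it The Green-Kubo formula for locally interacting fermionic open
systems}, Ann. Henri Poincar\'e {\bf 8} (2007), 1013--1036.

\bibitem[MB]{MB} H.~Maassen, D.~Botvich,
{\it A Galton-Watson estimate for Dyson series},
Ann. Henri Poincar\'e {\bf 10} (2009), 1141--1158; arXiv:2607.03235.

\bibitem[Ree]{Ree} R.~Ree,
{\it Lie elements and an algebra associated with shuffles},
Ann. of Math. {\bf 68} (1958), 210--220.

\bibitem[Rob]{Rob} D.~W.~Robinson, {\it Return to equilibrium},
Commun. Math. Phys. {\bf 31} (1973), 171--189.

\bibitem[St]{St} R.~P.~Stanley, {\it Enumerative Combinatorics}, vol.~2,
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
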